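\documentclass[12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\begin{frontmatter}

\title{Saturation and a Minimum Principle for the Configurational Entropy of Optical Beams in Tapered Graded-Index Waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Differential configurational entropy (DCE) has been proposed as a criterion for choosing the width of a bright similariton in a tapered graded-index waveguide. We evaluate it in closed form and find that, on the similariton family alone, it has no minimum at finite width. We then allow general input beams of a given power $P$ and prove three results. The DCE of a generic beam saturates at an explicit value fixed by its scattering data. The similariton is a strict local minimizer of the DCE averaged over a long guide, among all finite-energy inputs of the same power, and the excess is at least quadratic in the mismatch. Finally, the largest saturation value of a generic beam is $0.5981\ldots P$, and no finite-energy beam has a long-distance average above $0.6022P$. For hyperbolic-secant inputs we obtain the saturation value as a function of the launch width and locate its local minimum exactly.
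\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent Solitary waves arise when nonlinearity balances dispersion. In optics this balance is described by the nonlinear Schr\"odinger equation (NLSE), which is solvable by inverse scattering \cite{ZS}. A generic input splits into solitons and radiation \cite{BJM}, and a single soliton survives small perturbations \cite{Weinstein,MP,CP}. In a suitably tapered graded-index waveguide, solitons become self-similar waves known as similaritons \cite{PA}.

Gleiser and Stamatopoulos introduced configurational entropy to measure the information in a localized profile \cite{GS}. Its continuum version, the differential configurational entropy (DCE), has been applied to Q-balls and stars \cite{GSow,Kol}, oscillons \cite{GSS}, Korteweg--de Vries solitons \cite{KdV} and generalized sine-Gordon models \cite{Barreto}. Ref.~\cite{Silva} contains a recent survey. The usual procedure is to compute the entropy along a family of solutions and compare its extrema with their stability. The absence of a formal proof of this connection was already noted in Ref.~\cite{GSow}.

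The closest earlier work is that of Thakur, Gleiser, Kumar and Gupta \cite{TGKG}, who later also treated discrete waveguides \cite{TGKG2}. From plots for one bright similariton, they reported that the DCE saturates during propagation and has a global minimum at a width between $1.6$ and $1.8$. We show below that the DCE of that profile is in fact constant during propagation and inversely proportional to the width. Saturation and width selection must therefore be sought in a larger class of beams.

Here we establish both for general inputs of fixed power. Saturation takes place because radiation disperses and solitons separate. Width selection takes place because a small admixture of radiation raises the average DCE. The resulting minimum principle holds in a whole neighbourhood of the similariton in function space. To our knowledge, no such result has been proved for the DCE before.

Section 2 defines the DCE and gives the properties we need. Section 3 presents the model and the exact similariton entropy, followed by the saturation law, the minimum principle and the upper bounds. Section 4 contains our conclusions.

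\section{Differential Configurational Entropy of an optical beam}

\noindent Let $\Phi$ be a nonzero field of finite energy, that is, $\Phi\in H^1(\mathbb R)$. Its intensity is $\rho=|\Phi|^2$ and its power is $P=\int\rho$. The transform $F(k)=\int e^{-ik\chi}\rho\,d\chi$ obeys $|F(k)|\le F(0)=P$. The normalized modal fraction and the DCE \cite{GS,TGKG} are thus
\begin{equation}\label{dce}
\tilde f(k)=\frac{|F(k)|^2}{P^2},\qquad S[\Phi]=\int_{-\infty}^{\infty}h(\tilde f(k))\,dk,\qquad h(x)=-x\ln x .
\end{equation}
Translating $\rho$ or multiplying it by a constant leaves $S$ unchanged. Stretching it by a factor $\alpha$ divides $S$ by $\alpha$.

We need two further properties. The first is continuity. The function $h(|z|^2)$ is 2-Lipschitz on the unit disc and increases with $|z|$ for $|z|\le1/2$. Hence, if $|X_1(k)|,|X_2(k)|\le\min(1,\Lambda/|k|)$ and $R\ge2\Lambda$,
\begin{equation}\label{cont}
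\int\big|h(|X_1|^2)-h(|X_2|^2)\big|\,dk\le2\sqrt{2R}\,\|X_1-X_2\|_2+2\int_R^\infty h(\Lambda^2/k^2)\,dk .
\end{equation}
The last term tends to zero as $R\to\infty$. Since $|kF(k)|\le2\|\Phi\|_2\|\Phi'\|_2$, the DCE is finite and continuous on $H^1\setminus\{0\}$.

The second is a lower bound. The function $r^2(3-2\ln r)$ is increasing and convex on $[0,1]$, so $h(|z|^2)+3|z|^2$ is convex on the unit disc. Its tangent plane at $A$ gives
\begin{equation}\label{tangent}
h(|A+X|^2)\ge h(A^2)-2A(1+2\ln A)\Re X-3|X|^2
\end{equation}
whenever $0<A\le1$ and $|A+X|\le1$.

\section{Differential Configurational Entropy in the tapered graded-index waveguide}

\subsection{\bf Model equation and similarity transformation}

\noindent We consider the generalized NLSE
\begin{equation}\label{gnlse}
i\Psi_t+\frac{a^2}{2}\Psi_{xx}+\frac12(\Omega x^2+Mx)\Psi-\frac i2g\Psi+2\gamma\Psi+\mu|\Psi|^2\Psi=0 .
\end{equation}
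The nonlinearity $\mu>0$ is constant. The dispersion $a>0$, the tapers $\Omega$ and $M$, the gain $g$ and the potential $\gamma$ depend on $t$. The equation of Ref.~\cite{TGKG} has $\Omega=0$. Following Ref.~\cite{PA}, put
\[
\Psi=\frac{a}{\alpha\sqrt\mu}\,\Phi(\chi,\zeta)\,e^{i(p_0x^2/2+p_1x+p_2)},\qquad
\chi=\frac{x-x_c}{\alpha},\qquad \zeta=\int_0^t\frac{a^2}{\alpha^2}\,dt',
\]
where $\alpha>0$, $x_c$ and the $p_j$ depend on $t$. We assume the compatibility conditions
\begin{gather*}
p_0=\frac{\dot\alpha}{\alpha a^2},\qquad \dot x_c=a^2(p_0x_c+p_1),\qquad g=\frac{2\dot a}{a}-\frac{\dot\alpha}{\alpha},\\
\Omega=\dot p_0+a^2p_0^2,\qquad M=2(\dot p_1+a^2p_0p_1),\qquad \gamma=\frac{\dot p_2}{2}+\frac{a^2p_1^2}{4}.
\end{gather*}
Substitution then gives
\begin{equation}\label{nlse}
i\Phi_\zeta+\tfrac12\Phi_{\chi\chi}+|\Phi|^2\Phi=0,\qquad S[\Psi(t)]=\frac{S[\Phi(\zeta(t))]}{\alpha(t)} .
\end{equation}
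It is therefore enough to study $S(\zeta)=S[\Phi(\zeta)]$ and its path average
\[
\overline S_Z=\frac1Z\int_0^ZS(\zeta)\,d\zeta .
\]
Long-distance limits refer to guides with $\zeta(t)\to\infty$. An example is constant $\alpha$ with $a\propto1+\cos^2t$, the choice of Ref.~\cite{TGKG}.

An input $\Phi_0\in H^1$ gives a global solution that conserves $P$, stays bounded in $H^1$, and depends continuously on $\Phi_0$ over finite distances \cite{Caz}. The symmetry $\Phi\mapsto\lambda\Phi(\lambda\chi,\lambda^2\zeta)$ multiplies both $P$ and $S$ by $\lambda$. The eigenvalues $z$, $\Im z>0$, of the Zakharov--Shabat problem
\begin{equation}\label{zs}
\psi_1'=-iz\psi_1+\Phi\psi_2,\qquad \psi_2'=-\bar\Phi\psi_1+iz\psi_2
\end{equation}
are also conserved \cite{ZS}. The soliton with eigenvalue $z$ has intensity
\begin{equation}\label{sol}
\eta^2\sech^2\eta(\chi-v\zeta-\chi_0),\qquad\eta=2\Im z,\quad v=-2\Re z,
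\end{equation}
and power $2\eta$. Its image $\Psi$ is the bright similariton.

\subsection{\bf Exact entropy of the similariton}

\noindent The transform of the intensity (\ref{sol}) has modulus $2\eta\,\phi(\pi k/2\eta)$, where $\phi(u)=u/\sinh u$. The soliton of power $P$ therefore has DCE
\begin{equation}\label{ssol}
S_{\rm sol}=\frac{\pi c}{3}P,\qquad c=\frac{3}{\pi^2}\int_{-\infty}^\infty h(\phi^2)\,du=\frac{12}{\pi^2}\int_0^\infty\phi^2\ln\frac{\sinh u}{u}\,du .
\end{equation}
Let $\zeta_R$ be the Riemann zeta function, $\gamma_E$ Euler's constant and $H_n$ the harmonic numbers. The series $\sinh^{-2}u=4\sum_{n\ge1}ne^{-2nu}$ gives
\[
\int_0^\infty\frac{u^s\,du}{\sinh^2u}=2^{1-s}\Gamma(s+1)\zeta_R(s).
\]
In particular $\int_{\mathbb R}\phi^2=\pi^2/3$, and differentiation at $s=2$ gives
\[
\int_0^\infty\phi^2\ln u\,du=\frac{\pi^2}{6}\Big(\frac32-\gamma_E-\ln2\Big)+\zeta_R'(2).
\]
Next write $\ln\sinh u=u-\ln2+\ln(1-e^{-2u})$. The expansion
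\[
\frac{\ln(1-e^{-2u})}{\sinh^2u}=-4\sum_{n\ge1}n(H_n-1)e^{-2nu}
\]
and Euler's sum $\sum H_n/n^2=2\zeta_R(3)$ yield
\[
\int_0^\infty\phi^2\ln\sinh u\,du=\frac{\pi^2}{6}(1-\ln2)-\frac12\zeta_R(3).
\]
Consequently
\begin{equation}\label{c}
c=2\gamma_E-1-\frac{6}{\pi^2}\big[\zeta_R(3)+2\zeta_R'(2)\big]=0.563590\ldots,
\end{equation}
and $S_{\rm sol}\simeq0.59019P$. For $\eta=1$ this reproduces the numerical value $1.1804$ found in Ref.~\cite{GS} for the sine-Gordon kink, whose energy density has the same shape.

The intensity in Eq.~(13) of Ref.~\cite{TGKG} is a multiple of a translate of $\sech^2(\mu^2x/\sqrt2\alpha)$. Its DCE is thus $\sqrt2\pi c\mu^2/(3\alpha)$ at every $\zeta$. The transient and the minimum reported there do not follow from the definition (\ref{dce}). Indeed, the transform used there depends on the position of the beam, whereas $|F|^2$ cannot.

\subsection{\bf Saturation and the optimal launch width}

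\noindent We call an input \emph{generic} if $\Phi_0,\Phi_0',\chi\Phi_0\in L^2$, the problem (\ref{zs}) has no spectral singularities on the real axis, and its eigenvalues $z_1,\dots,z_N$ are simple with distinct real parts. The case $N=0$ is allowed.

We use the following result of Borghese, Jenkins and McLaughlin (Ref.~\cite{BJM}, Theorem 1.1 and the discussion after it). For a generic input and any $R$, the solution is a sum of $N$ solitons plus an error $O(\zeta^{-1/2})$, uniformly in $|\chi|\le R\zeta$. The solitons have $\eta_j=2\Im z_j$, $v_j=-2\Re z_j$ and offsets $\chi_j$ given explicitly by the scattering data. Their power fractions $m_j=2\eta_j/P$ satisfy $\sum m_j\le1$.

Let $\mathbb T$ be the closure of the line $\{(v_1s,\dots,v_Ns):s\in\mathbb R\}$ in $(\mathbb R/2\pi\mathbb Z)^N$. We write $\langle\cdot\rangle_{\mathbb T}$ for the uniform (Haar) average over $\theta\in\mathbb T$.

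\begin{theorem}\label{t1}
For every generic input, $S(\zeta)$ converges as $\zeta\to\infty$ to
\begin{equation}\label{sat}
S_\infty=\int\bigg\langle h\bigg(\Big|\sum_{j=1}^Nm_j\,\phi\Big(\frac{\pi k}{m_jP}\Big)e^{-i(\theta_j+k\chi_j)}\Big|^2\bigg)\bigg\rangle_{\mathbb T}dk .
\end{equation}
For $N=0$ the limit is zero. For one soliton with power fraction $m$,
\begin{equation}\label{G}
S_\infty=\frac{\pi P}{3}G(m),\qquad G(m)=m^3(c-2\ln m).
\end{equation}
\end{theorem}

\begin{proof}
Let $\rho_s$ be the sum of the $N$ soliton intensities. The velocities are distinct, so $\rho-\rho_s\to0$ uniformly on $|\chi|\le R\zeta$. Since $\|\rho-\rho_s\|_1\le2P$, it also tends to zero in $L^2$ there. The continuity equation gives $\|\chi\Phi\|_2\le\|\chi\Phi_0\|_2+\zeta\sup\|\Phi_\chi\|_2$. For $\zeta\ge1$ the power in $|\chi|>R\zeta$ is therefore $O(R^{-2})$. As $\rho$ is bounded, taking $R$ large shows that $\|\rho-\rho_s\|_2\to0$ on the whole line.

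Let $E(k,\theta)$ be the function averaged in Eq.~(\ref{sat}). By Plancherel's theorem and Eq.~(\ref{cont}),
\[
S(\zeta)-\int E(k,k\zeta v_1,\dots,k\zeta v_N)\,dk\to0 .
\]
The function $E$ is continuous and decays exponentially in $k$, uniformly in $\theta$. We may thus restrict $k$ to a bounded interval and approximate $E$ uniformly by finite sums of terms $E_\nu(k)e^{i\nu\cdot\theta}$, with $\nu\in\mathbb Z^N$ and $E_\nu$ continuous. Terms with $\nu\cdot v\ne0$ vanish in the limit by the Riemann--Lebesgue lemma, and they also have zero average over $\mathbb T$. For the other terms, $e^{i\nu\cdot\theta}=1$ on $\mathbb T$. This proves Eq.~(\ref{sat}). Equation (\ref{G}) follows from $h(m^2\phi^2)=m^2h(\phi^2)-2m^2\phi^2\ln m$.
\end{proof}

Now launch a beam of fixed power and adjustable width $\ell$,
\begin{equation}\label{launch}
\Phi_0=\sqrt{\frac{P}{2\ell}}\,\sech\frac{\chi}{\ell},\qquad\text{and put}\quad\ell_0=\frac2P .
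\end{equation}
Satsuma and Yajima solved the problem (\ref{zs}) for this input \cite{SY}. There is no eigenvalue for $\ell/\ell_0<1/4$. For $1/4<\ell/\ell_0<9/4$ there is one simple eigenvalue, $z=i(\sqrt{\ell/\ell_0}-1/2)/\ell$. Neither range has spectral singularities. Hence $S_\infty=0$ in the first range, and in the second
\begin{equation}\label{width}
S_\infty(\ell)=\frac{\pi P}{3}\,G\Big(1-\big(1-\sqrt{\ell_0/\ell}\,\big)^2\Big).
\end{equation}
Since $G'(m)=m^2(3c-2-6\ln m)$ and $c<2/3$, the function $G$ increases up to
\begin{equation}\label{mstar}
m_*=e^{c/2-1/3}=0.94976\ldots
\end{equation}
and decreases on $[m_*,1]$. The curve (\ref{width}) therefore has exactly one local minimum, at $\ell=\ell_0$. It lies between two maxima at $\ell/\ell_0=(1\pm\sqrt{1-m_*})^{-2}\simeq0.667$ and $1.661$. In the original variables the selected width is $\alpha\ell_0=2a^2/(\mu\int|\Psi|^2dx)$, which is the width of the similariton of that power.

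\subsection{\bf The minimum principle}

\noindent We now show that this minimum persists under arbitrary small changes of amplitude and phase. Genericity is not assumed, so the beam may contain further weak solitons, including ones bound to the main one. Define the mismatch of an input of power $P$ by
\[
d=P^{-1/2}\inf_{\theta,v,y}\big\|\Phi_0-e^{i(\theta+v\chi)}\tfrac P2\sech\tfrac P2(\chi-y)\big\|_2 .
\]
The eigenvalue of a soliton is simple and isolated. For small $d$ it continues to an eigenvalue $z$ of $\Phi_0$, which depends continuously on $\Phi_0$ and satisfies $m:=4\Im z/P=1+O(d)$ (see Ref.~\cite{MP}, Lemma 3.1).

\begin{theorem}\label{t2}
There are absolute constants $d_0,\kappa,K,L_0>0$ with the following property. Let $\Phi_0\in H^1$ have $d<d_0$, and put $s=1-m$ and $L=P^2Z$. Then $d^2\le Ks$, and for $L\ge1$
\begin{equation}\label{lower}
\overline S_Z\ge\frac{\pi P}{3}G(m)-KP\big(s^{3/2}+sL^{-1/4}+s^{1/2}L^{-1}\big).
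\end{equation}
For $L\ge L_0$,
\begin{equation}\label{min}
\overline S_Z\ge S_{\rm sol}+P\big(\kappa d^2-KL^{-2}\big).
\end{equation}
In particular, $\liminf_{Z\to\infty}\overline S_Z\ge S_{\rm sol}+\kappa Pd^2$.
\end{theorem}

The proof removes the soliton by a B\"acklund transformation, as Mizumachi and Pelinovsky did for $L^2$ stability \cite{MP}. Modulation equations \cite{Weinstein} then show that the term in the DCE that is linear in the perturbation averages out.

\begin{proof}
For fixed $Z$ all quantities are continuous in $H^1$, so we may take $\Phi_0$ in the Schwartz class. By a boost and a scaling we make $z=i/2$, so that $P=2/m$. Write $Q=\sech\chi$, $T=\tanh\chi$ and $(f_1,f_2)=\int f_1f_2\,d\chi$. All implied constants are absolute.

\emph{Step 1: removal of the soliton.} Let $\psi$ be the eigenfunction of (\ref{zs}) at distance $\zeta$, and set
\[
w=-\frac{2\psi_1\bar\psi_2}{|\psi|^2},\qquad n=\frac{|\psi_2|^2-|\psi_1|^2}{|\psi|^2},\qquad q=\Phi-w .
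\]
This is the classical B\"acklund transformation, and $q$ is again a Schwartz solution of the NLSE (Ref.~\cite{MP}, Section 2, has it up to an overall sign). We have $|w|^2+n^2=1$ and $n(\pm\infty)=\pm1$. Equation (\ref{zs}) gives
\begin{equation}\label{wn}
w'=-n(w+2q),\qquad n'=|w|^2+2\Re(\bar qw)=|\Phi|^2-|q|^2 .
\end{equation}
Put $\delta=\|q\|_2$ and $\beta(\zeta)=\|q(\zeta)\|_\infty$. Integrating $n'$ gives $P=2+\delta^2$. Thus $\delta^2=Ps=O(d)$ is small. If $\delta=0$, Eq.~(\ref{wn}) shows that $\Phi$ is a soliton, so we assume $\delta>0$.

The small-data Strichartz estimate \cite{Caz} states that $\int_0^1\|q\|_\infty^4d\zeta=O(\|q\|_2^4)$ when $\|q\|_2$ is at most an absolute constant $\delta_1$. By scaling, $\int\beta^4d\zeta=O(\delta^4)$ on each interval of length $(\delta_1/\delta)^4$. The average of $\beta^4$ over $[0,Z]$ is therefore $O(\delta^8+\delta^4/Z)$. For $L\ge1$, H\"older's inequality gives
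\begin{equation}\label{str}
\frac1Z\int_0^Z(\delta\beta+\beta^2)\,d\zeta=O(\delta^3+\delta^2Z^{-1/4}).
\end{equation}

\emph{Step 2: the profile at fixed $\zeta$.} Translate and rotate the phase so that $n(0)=0$ and $w(0)=1$. By Eq.~(\ref{wn}), $U=w/(1+n)$ satisfies
\[
U'=-U-q-\bar qU^2,\qquad U(0)=1 .
\]
For $\chi\ge0$, and as long as $|U|\le2$,
\[
|U-e^{-\chi}|\le5\int_0^\chi e^{-(\chi-\chi')}|q(\chi')|\,d\chi'\le\frac{5\delta}{\sqrt2}.
\]
If $\delta\le1/4$, then $|U|$ never reaches $2$, so this holds for all $\chi\ge0$. The map $U\mapsto(w,n)=(2U,1-|U|^2)/(1+|U|^2)$ is 2-Lipschitz and sends $e^{-\chi}$ to $(Q,T)$. The symmetry $(\chi,n)\mapsto(-\chi,-n)$ of Eq.~(\ref{wn}) covers $\chi\le0$. By Young's inequality, $\omega=w-Q$ and $\nu=n-T$ obey
\begin{equation}\label{close}
\|\omega\|_2,\ \|\nu\|_2\le10\delta,\qquad\|\omega\|_\infty,\ \|\nu\|_\infty\le10\beta .
\end{equation}
Since $\Phi-Q=q+\omega$ and $P/2=1+O(\delta^2)$, this gives $d=O(\delta)$, that is, $d^2=O(s)$.

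We need a better estimate in the direction of $Q$. Let $J=|\omega|^2+2\Re(\bar q\omega)$. The identity $P=2+\delta^2$ reads $2(Q,\Re(q+\omega))=-\int J$. From $\omega'=-n(\omega+2q)-\nu Q$ we get
\[
\tfrac12(|\omega|^2)'=-nJ-\nu Q\Re\omega .
\]
Multiply by $T$, integrate by parts, and use $1-Tn=Q^2-T\nu$. The result is
\[
\int J=\int\Big[\tfrac12Q^2|\omega|^2-T\nu Q\Re\omega+(Q^2-T\nu)J\Big].
\]
Each term on the right is $O(\delta\beta)$ by Eq.~(\ref{close}). Hence $(Q,\Re(\Phi-Q))=O(\delta\beta)$.

\emph{Step 3: modulation.} Return to the original frame and write
\[
\Phi=e^{i\theta}(Q+\varepsilon)(\chi-y),\qquad\varepsilon=\varepsilon_1+i\varepsilon_2,\qquad(\chi Q,\varepsilon_1)=(Q,\varepsilon_2)=0 .
\]
Since $(\chi Q,Q')=-1$ and $(Q,Q)=2$, the implicit function theorem determines $\theta$ and $y$ as $C^1$ functions of $\zeta$. At the phase and position chosen in Step 2, the two orthogonality conditions fail by $O(\min(\delta,\beta))$. So $\theta$ and $y$ differ from those values by the same order. The overlap $\Re(Q,e^{i\theta}Q(\cdot-y))$ is stationary at $\theta=y=0$. Step 2 therefore gives
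\begin{equation}\label{eps}
\|\varepsilon\|_2=O(\delta),\qquad\|\varepsilon\|_\infty=O(\beta),\qquad(Q,\varepsilon_1)=O(\delta\beta).
\end{equation}
With $b=\theta_\zeta-1/2$, the NLSE becomes
\begin{align}
-\partial_\zeta\varepsilon_2&=b(Q+\varepsilon_1)-y_\zeta\varepsilon_2'+\mathcal L_+\varepsilon_1-\Re\mathcal N,\label{e2}\\
\partial_\zeta\varepsilon_1&=b\varepsilon_2+y_\zeta(Q'+\varepsilon_1')+\mathcal L_-\varepsilon_2-\Im\mathcal N,\label{e1}
\end{align}
where
\[
\mathcal L_\pm=-\tfrac12\partial_\chi^2+\tfrac12-(2\pm1)Q^2,\qquad\mathcal N=2Q|\varepsilon|^2+Q\varepsilon^2+|\varepsilon|^2\varepsilon .
\]
Note that $\|\mathcal N\|_1=O(\delta\beta)$. Pair Eq.~(\ref{e2}) with $Q$ and Eq.~(\ref{e1}) with $\chi Q$, moving all derivatives onto these functions. The left sides vanish, and we obtain $|b|+|y_\zeta|=O(\beta)$.

Let $W$ be any real even Schwartz function. The operator $\mathcal L_+$ has essential spectrum $[1/2,\infty)$ and its kernel is spanned by the odd function $Q'$ \cite{Weinstein}. It is thus invertible on even Schwartz functions. Moreover $\mathcal L_+(\chi Q)'=-Q$ and $((\chi Q)',Q)=1$. We can therefore choose $\lambda$ so that $\xi=\mathcal L_+^{-1}W+\lambda(\chi Q)'$ is orthogonal to $Q$, and then $\mathcal L_+\xi=W-\lambda Q$. Pairing Eq.~(\ref{e2}) with $\xi$ and using Eq.~(\ref{eps}) gives
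\begin{equation}\label{total}
(W,\varepsilon_1)=-\frac{d}{d\zeta}(\xi,\varepsilon_2)+O(\delta\beta),\qquad(\xi,\varepsilon_2)=O(\delta).
\end{equation}
Here the constants depend on $W$, but we shall need only two fixed choices.

\emph{Step 4: the entropy.} After a translation, $\rho=Q^2+r$ with $r=2Q\varepsilon_1+|\varepsilon|^2$ and $\|r\|_2=O(\beta)$. Apply Eq.~(\ref{tangent}) with $A=m\phi(\pi k/2)$ and $X=\hat r/P$, and integrate over $k$:
\[
S(\zeta)\ge\frac{\pi P}{3}G(m)+(V,r)-O(\beta^2),\qquad V=-\frac2P\int A(1+2\ln A)\cos k\chi\,dk .
\]
The function $V$ is a combination, with bounded coefficients, of the transforms of $\phi$ and $\phi\ln\phi$. Both are fixed real even Schwartz functions. Hence $(V,r)=(2VQ,\varepsilon_1)+O(\delta\beta)$. Averaging with Eqs.~(\ref{total}) and (\ref{str}), we find
\[
\overline S_Z\ge\frac{\pi P}{3}G(m)-O\big(\delta^3+\delta^2Z^{-1/4}+\delta/Z\big).
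\]
This is Eq.~(\ref{lower}), which is invariant under scaling.

Finally, $G(1-s)=c+(2-3c)s+O(s^2)$, and $2-3c=0.309\ldots$ is positive. For small $d_0$ and large $L_0$, this linear term absorbs the errors $s^2$, $s^{3/2}$ and $sL^{-1/4}$. For the last error use $s^{1/2}/L\le\epsilon s+1/(4\epsilon L^2)$ with a small fixed $\epsilon$. Since $d^2=O(s)$, Eq.~(\ref{min}) follows.
\end{proof}

The leading term of Eq.~(\ref{lower}) is exact for the inputs (\ref{launch}) as $Z\to\infty$, so the slope $2-3c$ is optimal. Averaging is needed because the instantaneous DCE is not stationary at the soliton: for the same inputs, $S(0)=S_{\rm sol}\ell_0/\ell$. Equation (\ref{min}) also gives a tolerance for a finite guide. A nearby input with $\overline S_Z\le S_{\rm sol}$ must have mismatch $d=O(1/L)$.

\subsection{\bf Upper bounds at fixed power}

\noindent A narrow input can have arbitrarily large DCE at fixed power. The next result shows that such values cannot be sustained.

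\begin{theorem}\label{t3}
(a) Every generic input satisfies
\begin{equation}\label{ceil}
S_\infty\le\frac{2\pi}{9}e^{3c/2-1}P=0.59812\ldots P .
\end{equation}
Equality holds if and only if $N=1$ and $m_1=m_*$. It is attained at the two maxima of the curve (\ref{width}).

(b) Let $\hat c=\frac12\ln\frac{18e}{5\pi}=0.56810\ldots$. Every input in $H^1$ satisfies
\begin{equation}\label{ceil2}
\limsup_{Z\to\infty}\overline S_Z\le\frac{2\pi}{9}e^{3\hat c/2-1}P=0.60218\ldots P .
\end{equation}
\end{theorem}

\begin{proof}
(a) Assume $N\ge1$ and let $m_1$ be the largest fraction. Put $u=\pi k/P$ and $b_j=m_j^2\phi^2(u/m_j)$. The velocities are distinct, so the squared modulus in Eq.~(\ref{sat}) has average $\sum b_j$. Using the concavity of $h$ twice,
\[
\frac{\pi}{P}S_\infty\le\int h\Big(\sum_jb_j\Big)du\le\int\Big[h(b_1)+h'(b_1)\sum_{j\ge2}b_j\Big]du .
\]
As $\phi$ decreases with $|u|$, we have $h'(b_1)\le-1-2\ln m_1-\ln\phi^2(u/m_j)$ for each $j$. Integration gives
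\begin{equation}\label{multi}
\frac{3S_\infty}{\pi P}\le G(m_1)+(c-1-2\ln m_1)\sum_{j\ge2}m_j^3 .
\end{equation}
If the bracket is not positive, the right side is at most $G(m_*)=\frac23m_*^3=0.5711\ldots$, which is Eq.~(\ref{ceil}). The bracket equals $-1/3$ at $m_*$, so equality requires $m_1=m_*$ and $N=1$.

If the bracket is positive, then $m_1<e^{(c-1)/2}<5/6$. Since $\sum_{j\ge2}m_j^3\le m_1^2(1-m_1)$, the right side of Eq.~(\ref{multi}) is at most
\[
m_1^2(c-1+m_1-2\ln m_1)\le m_1^2\big(c-\tfrac16-2\ln m_1\big)\le e^{c-7/6}<0.55 .
\]
This is smaller than $G(m_*)$.

(b) Scale to $P=2$ and define
\[
A_1=\frac34\int\rho^2,\qquad A_2=\frac{15}{16}\int\rho_\chi^2,\qquad A_3=\frac{15}{16}\int\rho^3 .
\]
All three equal $1$ for $\rho=\sech^2\chi$. With $j=\Im(\bar\Phi\Phi_\chi)$, the NLSE gives
\[
\rho_\zeta=-j_\chi,\qquad j_\zeta=-\big(|\Phi_\chi|^2-\tfrac14\rho_{\chi\chi}-\tfrac12\rho^2\big)_\chi .
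\]
Let $I=\int j\,(\int_{-\infty}^\chi\rho)\,d\chi$. Using $\rho|\Phi_\chi|^2=j^2+\rho_\chi^2/4$, we obtain the bilinear virial identity of Planchon and Vega \cite{PV},
\[
\frac{dI}{d\zeta}=\frac12\int(\rho_\chi^2-\rho^3)=\frac{8}{15}(A_2-A_3).
\]
Its integrated form extends from smooth solutions to $H^1$ by continuity. Since $I$ is bounded, the path average of $A_2-A_3$ tends to zero.

With $u=\pi k/2$, Plancherel's theorem gives $\int\tilde f\,du=\pi^2A_1/3$ and $\int u^2\tilde f\,du=\pi^4A_2/15$. At each $\zeta$ we have
\begin{equation}\label{three}
\frac{3S}{2\pi}\le A_1\Big(\hat c+\frac12\ln\frac{A_2}{A_1^3}\Big),\qquad
\frac{A_1^3}{A_2}\le\frac{108}{5\pi^2},\qquad
A_3\le A_1^{5/4}A_2^{1/4}.
\end{equation}
The first holds because a Gaussian maximizes entropy at a given second moment. The second is $\int u^2\tilde f\ge(\int\tilde f)^3/12$, which follows from $0\le\tilde f\le1$. The third is the sharp inequality of Sz.-Nagy \cite{Nagy}, whose extremal function is $\sech^2$.

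Put $\hat m=e^{\hat c/2-1/3}$, and define $\sigma,\tau>0$ by $A_1=(\hat m\sigma)^3\tau$ and $A_2=(\hat m\sigma)^5\tau^3$. Then Eq.~(\ref{three}) gives $\ln\sigma<0.246$ and
\begin{equation}\label{lag}
\frac{3S}{2\pi}+\frac{2(A_3-A_2)}{3\hat m^2}\le\frac23\hat m^3\Big[\tau\sigma^3(1-3\ln\sigma)+\sigma^5(\tau^2-\tau^3)\Big].
\end{equation}
We claim that the square bracket is at most $1$. Consider
\[
\Delta(l)=\tfrac32e^{-4l/3}-\tfrac12e^{2l}-1+3l .
\]
It has $\Delta(0)=\Delta'(0)=0$ and $\Delta''(0)>0$, and $\Delta''$ is decreasing. Thus $\Delta\ge0$ up to its inflection point, by convexity. Also $\Delta(1/4)=0.00043\ldots>0$, so concavity gives $\Delta\ge0$ from there to $l=1/4$.

Using $\Delta(\ln\sigma)\ge0$ and $\tau^2\le(\tau+\tau^3)/2$, we bound the square bracket by $\frac32Y-\frac12Y^3\le1$, where $Y=\sigma^{5/3}\tau$. Averaging Eq.~(\ref{lag}) over $[0,Z]$ and letting $Z\to\infty$ proves Eq.~(\ref{ceil2}).
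\end{proof}

\section{Conclusion}

\noindent We have determined the long-distance DCE of generic beams in tapered graded-index waveguides that reduce to the NLSE. The similariton has DCE $\pi cP/(3\alpha)$, so no width is preferred within that family. Among all finite-energy inputs of the same power, however, the similariton is a strict local minimizer of the long-distance average, up to its symmetries. This gives a proved form of the design criterion proposed in Ref.~\cite{TGKG}, with the exact launch width $2a^2/(\mu\int|\Psi|^2dx)$. No input can sustain an average more than $2.1\%$ above the similariton value.

The minimum cannot be global, since a beam that disperses completely has $S_\infty=0$. We have not evaluated the constants in Theorem~\ref{t2}, although Eq.~(\ref{width}) gives the exact extent of the well for hyperbolic-secant inputs. It remains open whether the sharp bound (\ref{ceil}) also holds for the averages of nongeneric beams, such as soliton bound states. The general bound (\ref{ceil2}) exceeds it by less than $0.7\%$.

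\end{document}
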